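\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\mA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cw}{\mathcal{C}^w}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Herm}{\mathrm{Herm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the Gan--Gross--Prasad conjecture]
{On a short proof of the Gan--Gross--Prasad conjecture and its refinement for
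$\left(\rU(2n),\rU(1)\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Furusawa and Morimoto on Bessel periods
for $(\rU(2n),\rU(1))$, namely the Gan--Gross--Prasad conjecture and the
Ichino--Ikeda-type formula. Like theirs, it uses the theta correspondence.
It needs neither the epsilon dichotomy nor any description of ramified or
archimedean theta lifts. The local identity behind the formula is proved
at all places at once, by checking it on compactly supported functions.
\end{abstract}

\maketitle

\section{Introduction}

According to Gan, Gross and Prasad~\cite{GGP}, a central $L$-value decides whether
a tempered packet of a classical group carries a Bessel period. Building on
Ichino and Ikeda~\cite{II}, Liu~\cite{Liu2} sharpened this prediction to an exact
formula for the square of the period. For the pair $(\rU(2n),\rU(1))$ both
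statements were established by Furusawa and Morimoto~\cite{FM}, the second under
local hypotheses. Our purpose is to give a simpler proof of their main results
\cite[Theorems~1.1--1.3]{FM}, with no additional hypothesis. We do not discuss the
variants in \cite{FM} for general linear groups and similitude groups.

\subsection*{Notation}
Let $E/F$ be a quadratic extension of number fields, with conjugation
$z\mapsto\bar z$ and quadratic character $\chi_E$, and put $\mA=\mA_F$.
A non-trivial character $\psi$ of $\mA/F$ is fixed, and is extended to $\mA_E$
through $\frac12\tr_{E/F}$. For an $F$-group $J$ we write $J_v=J(F_v)$ and
$[J]=J(F)\backslash J(\mA)$. Adelic groups carry Tamagawa measures, which also
define the Petersson products $\langle\,,\,\rangle$. Representations are taken on
smooth vectors; identities quoted for $K$-finite vectors extend to these by
continuity. All $L$-functions are complete, unless a superscript $S$ indicates that
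the places in $S$ are omitted. We put
\[
\Delta=\prod_{j=1}^{2n}L(j,\chi_E^j).
\]

We fix a character $\Lambda$ of $\mA_E^\times/E^\times\mA^\times$. It determines a
character $\Lambda^1$ of $[\rU(1)]$ by $\Lambda^1(\bar z/z)=\Lambda(z)$, and every
character of $[\rU(1)]$ arises once in this way. In \cite{FM} both characters are
written $\Lambda$. Ours is the identification under which the $L$-function attached
to the period is the twist by $\Lambda$.

\subsection{Bessel period}
Let $\mathcal G_n$ be the set of groups $G=\rU(V)$, where
$V=\mathbb H^{n-1}\oplus L$ is the sum of $n-1$ hyperbolic planes and a
non-degenerate Hermitian plane $L$. Hermitian forms are linear in the first
variable. Choose a hyperbolic basis $e_{\pm1},\dots,e_{\pm(n-1)}$ of
$\mathbb H^{n-1}$ and a vector $e\in L$ with $\lambda=(e,e)\ne0$, and put
\[
x_0=(e_{-1},\dots,e_{-n+1},e)\in V^n .
\]
We view an element of $V^n$ as a linear map $E^n\to V$. Thus the upper triangular
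unipotent subgroup $U$ of $\mathrm{Res}_{E/F}\GL_n$ acts on $V^n$ from the right.
Let $\psi_U(u)=\psi(u_{1,2}+\dots+u_{n-1,n})$. We define a group $R$ and a
homomorphism $\rho\colon R\to U$ by
\begin{equation}\label{e:R}
R=\{r\in G: rx_0\in x_0U\},\qquad rx_0=x_0\,\rho(r),
\end{equation}
and we put $\chi=\psi_U\circ\rho$ and $\chi_\Lambda=\chi\cdot(\Lambda^1\circ\det)$.
The group $R$ is the semidirect product of $\rU(L\cap e^\perp)\simeq\rU(1)$ and a
unipotent group, and $\rho(r)_{n-1,n}=(re,e_{n-1})$. Hence $(R,\chi_\Lambda)$ is the
usual Bessel datum, denoted by $(R_e,\chi_{e,\Lambda})$ in \cite{FM}. Up to
conjugacy it depends on $e$ only through $\lambda$.

\begin{Definition}
The Bessel period of a cusp form $\varphi$ on $G(\mA)$ is
\[
B_{e,\psi,\Lambda}(\varphi)=\int_{[R]}\varphi(r)\,\chi_\Lambda(r)^{-1}\,dr .
\]
\end{Definition}

\subsection{The Gan--Gross--Prasad conjecture}
Let $L(s,\pi\times\Lambda)$ be the twisted standard $L$-function given by the
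doubling method \cite{LR,Yam}.

\begin{theorem}\label{t:1}
Let $G\in\mathcal G_n$, and let $\pi$ be an irreducible cuspidal automorphic
representation of $G(\mA)$ which is generic at one finite place at least. If
$B_{e,\psi,\Lambda}$ is non-zero on $\pi$, then $L(\frac12,\pi\times\Lambda)\ne0$.
\end{theorem}

\begin{theorem}\label{t:2}
Let $G\in\mathcal G_n$, and let $\pi$ be an irreducible cuspidal tempered
automorphic representation of $G(\mA)$. Consider the following conditions.
\begin{enumerate}
\item[(1)] $L(\frac12,\pi\times\Lambda)\ne0$.
\item[(2)] For some $G'=\rU(\mathbb H^{n-1}\oplus L')\in\mathcal G_n$ and some
$e'\in L'$ with $(e',e')=\lambda$, the period $B_{e',\psi,\Lambda}$ is non-zero on an
irreducible cuspidal tempered representation $\pi'$ of $G'(\mA)$ nearly equivalent
to $\pi$.
\item[(a)] Condition \textup{(1)} holds and
$\Hom_{R_v}(\pi_v,\chi_{\Lambda,v})\ne0$ for every $v$.
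\item[(b)] $B_{e,\psi,\Lambda}$ is non-zero on $\pi$.
\end{enumerate}
Then \textup{(1)} is equivalent to \textup{(2)}, and \textup{(a)} is equivalent to
\textup{(b)}.
\end{theorem}

\begin{Remark}
Before \cite{FM}, Theorem~\ref{t:1} was known for globally generic $\pi$ by
Ginzburg, Jiang and Rallis~\cite{GJR} and Ichino and Yamana~\cite{IY}, and for
generic $A$-parameters by Jiang and Zhang~\cite{JZ}.
\end{Remark}

\subsection{Refinement of the conjecture}
\subsubsection{Local periods}\label{ss:local}
Let $\Xi$ be the Harish-Chandra function of $G_v$ and $\varsigma\ge1$ a logarithmic
height. The space $\Cw(G_v)$ consists of the smooth functions which, together with
their left and right derivatives, are $O(\Xi\varsigma^d)$ for some $d$. At a finite
place one omits the derivatives and requires bi-invariance under a compact open
subgroup. In its natural topology \cite[\S1.5]{BP2} this space contains
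$C_c^\infty(G_v)$ as a dense subspace. It contains the matrix coefficients of
tempered representations, and these depend continuously on the vectors. The linear
form
\[
c\longmapsto\int_{R_v}c(r)\,\chi_{\Lambda,v}(r)^{-1}\,dr_v\qquad(c\in C_c^\infty(G_v))
\]
extends continuously to $\Cw(G_v)$; see \cite[Proposition~7.1.1]{BP2} and
\cite[\S8.4]{BPC}. We call the extension $\cP_R$, and for $\pi_v$ tempered we put
\[
\alpha_v(\varphi_v)=\cP_R\bigl(\langle\pi_v(\cdot)\varphi_v,\varphi_v\rangle_v\bigr),
\qquad
\alpha_v^\natural(\varphi_v)=
\frac{L(1,\pi_v,\Ad)\,L(1,\chi_{E,v})}{\Delta_v\,L(\frac12,\pi_v\times\Lambda_v)}\,
\alpha_v(\varphi_v).
\]
For unramified data and $\vol R(\cO_v)=1$ one has
$\alpha_v^\natural(\varphi_v)=\langle\varphi_v,\varphi_v\rangle_v$ by
\cite[Theorem~2.2]{Liu2}.

\begin{Remark}\label{r:reg}
This $\alpha_v$ is the local period of \cite{Liu2,FM}. Indeed, let
$\ell(r)\in E_v^{n-1}$ be the superdiagonal of $\rho(r)$. The estimate underlying
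both constructions says that $c\,(1+|\ell|)^{-M}$ is integrable on $R_v$ for large
$M$, continuously in $c$. So the Fourier transform of $\ell_*(c|_{R_v})$ is a
distribution depending continuously on $c$. By density, its value at the generic
character is $\cP_R(c)$; here we have absorbed $\Lambda$ into $c$. This value is
Liu's definition at an archimedean place, and is given by the stable integral at a
finite place.
\end{Remark}

\subsubsection{The formula}
Factor the Petersson product on $\pi$ as $\prod_v\langle\,,\,\rangle_v$. Write
$dr=C_e\prod_vdr_v$, where $\vol R(\cO_v)=1$ for almost all $v$. The base change of
a tempered $\pi$ is an isobaric sum $\Pi_1\boxplus\dots\boxplus\Pi_k$ of cuspidal
representations, and the $S$-group of its $A$-parameter has order $2^k$.

\begin{theorem}\label{t:3}
Let $\pi$ be as in Theorem~\ref{t:2}, and suppose that
\begin{itemize}
\item $E/F$ is a CM extension, in which no place above $2$ splits;
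\item the archimedean components of $\pi$ belong to the discrete series;
\item $\pi$, $\psi$ and $\Lambda$ are unramified at the finite places which split
in $E$.
\end{itemize}
Then every non-zero decomposable vector $\varphi=\otimes_v\varphi_v\in\pi$ satisfies
\begin{equation}\label{e:main}
\frac{|B_{e,\psi,\Lambda}(\varphi)|^2}{\langle\varphi,\varphi\rangle}
=\frac{C_e}{2^k}\cdot
\frac{\Delta\,L(\frac12,\pi\times\Lambda)}{L(1,\pi,\Ad)\,L(1,\chi_E)}
\prod_v\frac{\alpha_v^\natural(\varphi_v)}{\langle\varphi_v,\varphi_v\rangle_v}.
\end{equation}
\end{theorem}

\begin{Remark}
Beuzart-Plessis and Chaudouard~\cite{BPC} have since treated all Bessel periods on
unitary groups, by the much longer route of the Jacquet--Rallis trace formulas. We
use none of their global results. As in \cite{FM}, the hypotheses of
Theorem~\ref{t:3} are needed only to quote a formula for Whittaker periods.
Morimoto~\cite{Mo2} has proved that formula in general. Since he relies on
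\cite{BPC}, we quote only his earlier result \cite{Mo1}.
\end{Remark}

\begin{Remark}
We keep the global plan of \cite{FM}, which comes from \cite{Fu,FM1,FM2}: one pulls
back a Whittaker period under the theta lift and uses the Rallis inner product
formula. No result of \cite{FM} is quoted. The simplifications are the following.

(i) For (1)$\Rightarrow$(2), the Hermitian space is built in \cite{FM} place by
place. This takes the epsilon dichotomy, a computation with limits of discrete
series, and the explicit real theta correspondence to control the signatures. A
comparison of local $L$-factors, a second use of the non-vanishing criterion and the
involutivity of theta lifts then follow. We take any space to which the generic
member of the packet lifts, as provided by the Siegel--Weil formula. By adjointness,
a Whittaker coefficient supplies the Witt index, the vector $e'$ and the period
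together.

(ii) The local identity for Theorem~\ref{t:3} is obtained in \cite{FM} by
interchanging regularized integrals, following \cite{FM2} at finite places and using
partial Fourier transforms of distributions at infinite places. We state it for an
arbitrary function in $\Cw(G_v)$ instead of a matrix coefficient. One elementary
inequality makes both sides continuous, and for a compactly supported function the
identity is Fourier inversion.

(iii) We compute the period of $\pi(f)\varphi$ for an arbitrary test function $f$.
So the period need not be factored beforehand, and no theorem on the non-vanishing
of $\alpha_v$ is needed.
\end{Remark}

\begin{Remark}
The unfolding in Section~\ref{s:pull} is in substance that of Furusawa~\cite{Fu},
rearranged by means of \eqref{e:R}. The idea of returning to a generic
representation by adjointness also goes back to \cite{Fu}. Lemma~\ref{l:lower} is of
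the type proved by Mao and Rallis~\cite{MR}, and Lemma~\ref{l:exist} is known
\cite{Liu1,Yam}. Treating local periods by density in $\Cw$ is a method of
Beuzart-Plessis \cite{BP2,BP3}. Estimates for the Weil representation like
\eqref{e:kernel} occur in Gan and Ichino~\cite{GI}, Xue~\cite{Xue} and Li and
Wang~\cite{LW}. A spectral approach to the transfer of local periods is due to
Sakellaridis~\cite{Sa} and Gan and Wan~\cite{GW}. Local comparisons of Whittaker
periods for other dual pairs are found in \cite{Mo2} and \cite[\S12]{Wh}.
\end{Remark}

\subsection{Organization of the paper}
Section~\ref{s:setup} fixes the theta lifts and the measures, and lists the general
theorems that we quote. Section~\ref{s:pull} expresses the Whittaker period of a
theta lift as a Bessel period. Theorems~\ref{t:1} and \ref{t:2} are deduced in
Section~\ref{s:ggp}, and Theorem~\ref{t:3} in Section~\ref{s:ref}.

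\section{Set up}\label{s:setup}

Replacing $\pi$ by $\pi\otimes(\Lambda^1\circ\det)^{-1}$ twists its standard
$L$-function by $\Lambda$. It preserves the hypotheses of the three theorems, the
adjoint $L$-function and $k$. Hence \emph{we assume from now on that $\Lambda=1$},
and we write $B$ and $L(s,\pi)$. We fix $\lambda\in F^\times$. In
Sections~\ref{s:setup} and \ref{s:pull}, $V$ is any non-degenerate Hermitian space of
dimension $2n$ and $G=\rU(V)$.

\subsection{Theta lifts}
Let $H$ be the unitary group of the split skew-Hermitian space of dimension $2n$.
Its Siegel parabolic subgroup is generated by the elements
\[
m(a)=\begin{pmatrix}a&\\&{}^t\bar a^{-1}\end{pmatrix},\qquad
n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix}
\qquad(a\in\mathrm{Res}_{E/F}\GL_n,\ b\in\Herm_n).
\]
Put $T=\diag(0,\dots,0,\lambda)$. The maximal unipotent subgroup
$N=\{n(b)m(u):u\in U\}$ has the generic character
$\psi_N(n(b)m(u))=\psi(\tr bT)\,\psi_U(u)$. The Whittaker period of an automorphic
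form $\xi$ on $H(\mA)$ is $W(\xi)=\int_{[N]}\xi\,\psi_N^{-1}$.

For $x\in V^n$ let $Q(x)=((x_j,x_i))_{i,j}\in\Herm_n$. We take the Weil
representation $\omega$ of $G\times H$ with trivial splitting characters. It acts on
Schwartz functions on $V^n$, preserves the $L^2$-product, and satisfies
\begin{equation}\label{e:weil}
\omega(g,n(b)m(a))\phi(x)=|\det a|_E^{n}\,\psi(\tr bQ(x))\,\phi(g^{-1}xa).
\end{equation}
Let $\theta_\phi(g,h)=\sum_{x\in V^n}\omega(g,h)\phi(x)$. For cusp forms $\varphi$ on
$G(\mA)$ and $\xi$ on $H(\mA)$, put
\[
\theta(\phi,\varphi)=\int_{[G]}\theta_\phi(g,\cdot)\,\varphi(g)\,dg,\qquad
\theta_V^*(\phi,\xi)=\int_{[H]}\overline{\theta_\phi(\cdot,h)}\,\xi(h)\,dh.
\]
Then
\begin{equation}\label{e:adj}
\langle\theta(\phi,\varphi),\xi\rangle=\langle\varphi,\theta_V^*(\phi,\xi)\rangle .
\end{equation}
For irreducible cuspidal representations $\pi$ of $G(\mA)$ and $\sigma$ of $H(\mA)$,
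these functions generate the lifts $\theta(\pi)$ and $\theta_V^*(\sigma)$. By the
\emph{lower lifts} we mean the lifts to the members of dimension less than $2n$ in
the same Witt towers.

\subsection{The variety $X$ and measures}\label{ss:X}
Let $\Omega\subset V^n$ be the open set of injective maps, and put
\[
X=\{x\in\Omega:Q(x)=T\}.
\]
If $x\in X(F)$, then $x_1,\dots,x_{n-1}$ span a totally isotropic subspace of the
non-degenerate space $x_n^\perp$. Therefore \emph{$X(F)\neq\emptyset$ if and only if
$V=\mathbb H^{n-1}\oplus L$ with $L$ containing a vector $e$ of norm $\lambda$.}

Suppose that this is the case. Let $R'=\ker\rho$ be the stabilizer of $x_0$, an
extension of $\rU(1)$ by a unipotent group. By Witt's theorem, $g\mapsto g^{-1}x_0$
and $\rho$ give identifications
\[
R'\backslash G=X,\qquad R'\backslash R=U
\]
on points over $F$ and over $F_v$. As $R'$ is connected, Lang's theorem gives the
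same over almost every $\cO_v$, and hence over $\mA$. The groups $R$ and $R'$ have no
non-trivial $F$-rational characters. So they are unimodular, and conjugation by $R$
preserves the Haar measure of $R'$.

The map $Q$ is a submersion on $\Omega$: if $x$ is injective, then
$y\mapsto((y_j,x_i))_{i,j}$ is onto the space of all $n\times n$ matrices. Fix
$F$-rational linear coordinates on $V^n$ and $\Herm_n$, and use the self-dual measure
on $F_v$. The push-forward along $Q$ of $\Phi\,dx$, for
$\Phi\in C_c^\infty(\Omega_v)$, is smooth and compactly supported. Fourier inversion
gives
\begin{equation}\label{e:fourier}
\int_{\Herm_n(F_v)}\int_{V_v^n}\psi\bigl(\tr b(Q(x)-T)\bigr)\,\Phi(x)\,dx\,db
=\int_{X_v}\Phi(x)\,dx,
\end{equation}
where the fibre measure on $X_v$ comes from a $G$-invariant gauge form over $F$. We
choose gauge forms over $F$ on $G$, $R'$, $R$ and $U$ compatible with this form and
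with the two identifications above. They define our local measures. On $N_v$ we take
$db\,du$.

Fix a lattice $\cL\subset V$. Then $X(\cO_v)$ is the set of $x\in X_v\cap\cL_v^n$
with injective reduction. The letter $S$ denotes a finite set of places, containing
those above $2$ and $\infty$, outside which all the data are unramified. In
particular, for $v\notin S$ the character $\psi_v$ has conductor $\cO_v$, the element
$\lambda$ is a unit, and $X(\cO_v)=G(\cO_v)x_0$. Put $\cO^S=\prod_{v\notin S}\cO_v$.
We define measures away from $S$ by dividing the Tamagawa measures by the local
measures at $S$. Counting points over the residue fields gives
\begin{equation}\label{e:vol}
\vol G(\cO^S)=\frac1{\Delta^S},\qquad
\vol R(\cO^S)=\vol R'(\cO^S)=\frac1{L^S(1,\chi_E)}.
\end{equation}

\subsection{Results from the literature}
The following general theorems are also used in \cite{FM}. Cuspidal representations
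are understood to be irreducible.
\begin{enumerate}
\item[(A)] If the lower lifts of $\pi$ vanish, then $\theta(\pi)$ is either zero or a
cuspidal representation nearly equivalent to $\pi$, and decomposable data lift to
decomposable vectors. The same holds for $\theta_V^*(\sigma)$. This combines the
tower property \cite{Ra}, Howe duality \cite{Ho,GT} with \cite[\S7]{KR}, and the
unramified correspondence \cite{Ku,Mi}.
\item[(B)] If the lower lifts of $\pi$ vanish and $\theta(\pi)\ne0$, then
$L(\frac12,\pi)\ne0$ \cite[Theorem~10.1]{Yam}.
\item[(C)] Let $\pi$ be cuspidal and tempered. A cuspidal representation of a unitary
group in $2n$ variables which is nearly equivalent to $\pi$ occurs with multiplicity
one, and has the same $L$-parameter as $\pi$ at every place. In particular it is
tempered and has the same $L$-functions. This is part of the endoscopic
classification \cite{Mok,KMSW,CZ}.
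\item[(D)] For such $\pi$, the descent of its base change is a cuspidal
representation $\sigma$ of $H(\mA)$, nearly equivalent to $\pi$, on which $W\ne0$
\cite{GRS}.
\item[(E)] Fix a non-split place $v$ and a tempered $L$-parameter. Up to isomorphism
there is at most one pair consisting of a $2n$-dimensional Hermitian space
$V_v\supset\mathbb H^{n-1}\oplus\langle\lambda\rangle$ and a representation $\tau$ of
$\rU(V_v)$ with this parameter such that $\Hom_{R_v}(\tau,\chi_v)\ne0$
\cite{BP1,BP2}.
\end{enumerate}

\section{Pull-back of the Whittaker period}\label{s:pull}

\begin{lemma}\label{l:stab}
Let $K$ be $E$ or $E_v$, and let $V_0$ be a Hermitian space over $K$ of any
dimension. If $x\in V_0^n$ satisfies $Q(x)=T$ and is not injective, then $\psi_U$ is
non-trivial on the stabilizer $U_x$ (on its adelic points when $K=E$).
\end{lemma}

\begin{proof}
Take a column vector $a\ne0$ with $xa=0$, and let $a_i$ be its last non-zero entry.
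Since $Ta=Q(x)a=0$, we have $i<n$. Let $u_t$ be the identity matrix with $ta$ added
to its $(i+1)$-st column. Then $u_t\in U_x$ and $\psi_U(u_t)=\psi(ta_i)$.
\end{proof}

When $x_0$ is given, we say that $\phi_v\in C_c^\infty(\Omega_v)$ \emph{matches}
$f_v\in C_c^\infty(G_v)$ if
\begin{equation}\label{e:match}
\phi_v(g^{-1}x_0)=\int_{R'_v}f_v(rg)\,dr\qquad(g\in G_v).
\end{equation}
Every $f_v$ has a match, because $X_v$ is a closed submanifold of $\Omega_v$.

\begin{proposition}\label{p:pull}
Let $\pi$ be a cuspidal representation of $G(\mA)$.
\begin{enumerate}
\item If $W\ne0$ on $\theta(\pi)$, then $X(F)\ne\emptyset$ and $B\ne0$ on $\pi$.
\item Suppose that $X(F)\ne\emptyset$, and let $\varphi\in\pi$ be fixed by
$G(\cO^S)$. Let $f=\otimes_{v\in S}f_v$. Let $\phi_v$ match $f_v$ for $v\in S$ and be
the characteristic function of $\cL_v^n$ for $v\notin S$. Then
\begin{equation}\label{e:pull}
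W(\theta(\phi,\varphi))=\frac{L^S(1,\chi_E)}{\Delta^S}\,B(\pi(f)\varphi).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be arbitrary at first. The integrals below converge absolutely, since
$[N]$ is compact and $\varphi$ is rapidly decreasing. By \eqref{e:weil}, integration
over the elements $n(b)$ retains the terms of $\theta_\phi$ with $Q(x)=T$. The
$U(F)$-orbit of such an $x$ contributes
\[
\int_{U_x(F)\backslash U(\mA)}\phi(g^{-1}xu)\,\psi_U(u)^{-1}\,du,
\]
which vanishes by Lemma~\ref{l:stab} unless $x\in X(F)$. So we may assume that
$X(F)=G(F)x_0$. Unfolding the sum shows that $W(\theta(\phi,\varphi))$ equals
\[
\int_{[U]}\int_{R'(\mA)\backslash G(\mA)}\int_{[R']}
\phi(g^{-1}x_0u)\,\varphi(r'g)\,\psi_U(u)^{-1}\,dr'\,dg\,du .
\]
Write $x_0u=rx_0$ with $r\in R(\mA)$, and replace $g$ by $rg$. The integrals over
$[U]$ and $[R']$ combine into one over $[R]$, whence
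\begin{equation}\label{e:unfold}
W(\theta(\phi,\varphi))=\int_{X(\mA)}\phi(x)\,\beta(x)\,dx,\qquad
\beta(g^{-1}x_0)=B(\pi(g)\varphi).
\end{equation}
This proves (1).

We have $\beta(xu)=\psi_U(u)^{-1}\beta(x)$. So \eqref{e:unfold} depends on $\phi_v$
only through the orbital integrals $\int_{U_v}\phi_v(xu)\psi_U(u)^{-1}du$ for
$x\in X_v$. Let $v\notin S$, and let $\phi_v$ be as in (2). By the Iwasawa
decomposition of $\GL_n(E_v)$, each $U_v$-orbit in $X_v$ contains a point $yt$, where
$y\in\cL_v^n$ has injective reduction and $t=\diag(t_1,\dots,t_n)$. The point $ytu$
lies in $\cL_v^n$ exactly when all the $t_i$ and $t_iu_{i,j}$ are integral. Suppose
that the orbital integral is non-zero. Integration over $u_{i,i+1}$ shows that $t_i$
is a unit for $i<n$. So is $t_n$, because $\lambda=t_n\bar t_n(y_n,y_n)$. Thus only
the orbits which meet $X(\cO_v)$ contribute, and all points of such an orbit in
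$\cL_v^n$ lie in $X(\cO_v)$.

We may therefore replace $\phi_v$ in \eqref{e:unfold} by the characteristic function
of $X(\cO_v)$. By dominated convergence we may do so for all $v\notin S$ at once. By
\eqref{e:match} the result is $\vol X(\cO^S)\cdot B(\pi(f)\varphi)$, and
\eqref{e:vol} gives the volume.
\end{proof}

\section{Proofs of Theorems~\ref{t:1} and \ref{t:2}}\label{s:ggp}

\subsection{Proof of Theorem~\ref{t:1}}

\begin{lemma}\label{l:lower}
If a cuspidal representation of $G(\mA)$ or $H(\mA)$ is generic at a finite place
$w$, then its lower lifts vanish. This applies to every tempered cuspidal
representation.
\end{lemma}

\begin{proof}
The group is quasi-split at $w$. Scaling the two forms by elements of trace zero
interchanges Hermitian and skew-Hermitian spaces. So we may take the group to be
$H_w$, and the generic character to be $\psi_N$ for some $\lambda\in F_w^\times$. The
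contragredient of a unitary generic representation is generic. Hence it is enough to
show that $C_c^\infty(V_0^n)$ has no $(N_w,\psi_N)$-coinvariants when $V_0$ is a
Hermitian space over $E_w$ of dimension at most $2n-2$.

The twisted coinvariants under the elements $n(b)$ are $C_c^\infty(Q^{-1}(T))$. No
$x\in Q^{-1}(T)$ is injective. Otherwise its image would have dimension $n$ and a
radical of dimension $n-1$, which forces $\dim V_0\ge 2n-1$. By Lemma~\ref{l:stab},
no $U_w$-orbit in $Q^{-1}(T)$ carries a $\psi_U$-equivariant distribution. Then
neither does $Q^{-1}(T)$, by \cite[\S6]{BZ}.

For the last assertion take $w$ split, and recall that tempered representations of
$\GL_{2n}(F_w)$ are generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Take $\varphi\in\pi$ with $B(\varphi)\ne0$. Then $B(\pi(f)\varphi)\ne0$ for $f$ far
enough along an approximate identity. Hence $\theta(\pi)\ne0$ by \eqref{e:pull}.
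Lemma~\ref{l:lower} and (B) give $L(\frac12,\pi)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:2}}

\begin{lemma}\label{l:exist}
Let $\sigma$ be a tempered cuspidal representation of $H(\mA)$ with
$L(\frac12,\sigma)\ne0$. Then $\theta^*_{V'}(\sigma)\ne0$ for some Hermitian space
$V'$ over $E$ of dimension $2n$.
\end{lemma}

\begin{proof}
Let $I(s)$ be the degenerate principal series of the doubled group
$\rU(2n,2n)\supset H\times H$, normalized so that the unitary axis is
$\mathrm{Re}(s)=0$. For $\Phi\in I(0)$, let $\mathcal E(\Phi)$ be the value at $s=0$
of the Siegel Eisenstein series. For $\xi,\xi'\in\sigma$ put
\[
Z(\Phi,\xi,\xi')=\int_{[H\times H]}\mathcal E(\Phi)(h,h')\,\xi(h)\,
\overline{\xi'(h')}\,dh\,dh'.
\]
We use three standard facts; see \cite[\S2]{Liu1} for an account in exactly this
setting.
\begin{itemize}
\item For decomposable data, $Z$ is a non-zero multiple of $L^S(\frac12,\sigma)$
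times the local doubling integrals at $S$. These converge, and none is identically
zero \cite{LR,Yam}.
\item $I(0)$ is the sum of the spaces $I(\mathbb V)$ of Siegel--Weil sections, where
$\mathbb V$ runs over the Hermitian spaces of rank $2n$ over $\mA_E$ \cite{KS,LZ}.
\item If $\mathbb V$ does not come from a space over $E$, then $\mathcal E$ vanishes
on $I(\mathbb V)$ \cite[\S2]{Liu1}. If $\mathbb V=V'\otimes\mA$, then $\mathcal E$ is
a regularized theta integral on $I(\mathbb V)$, so that $Z$ is given there by
Petersson products of vectors in $\theta^*_{V'}(\sigma)$ \cite{Ich,Yam}. Note that
this lift is cuspidal by Lemma~\ref{l:lower}.
\end{itemize}
By the first two facts, $Z$ is non-zero on some $I(\mathbb V)$. The third gives $V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Tempered representations are generic at the split finite places. So
Theorem~\ref{t:1} and (C) give (2)$\Rightarrow$(1). They also give
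(b)$\Rightarrow$(a), since a non-zero period restricts to a non-zero functional on
each $\pi_v$.

Assume (1). Take $\sigma$ as in (D). By (C) it is tempered and
$L(\frac12,\sigma)\ne0$. Take $V'$ as in Lemma~\ref{l:exist}, and put
$\pi'=\theta^*_{V'}(\sigma)$. By Lemma~\ref{l:lower}, (A) and (C), this is a tempered
cuspidal representation nearly equivalent to $\pi$. By \eqref{e:adj}, $\theta(\pi')$
is not orthogonal to $\sigma$. It is irreducible and cuspidal by (A), so multiplicity
one gives $\theta(\pi')=\sigma$. Thus $W\ne0$ on $\theta(\pi')$.
Proposition~\ref{p:pull}(1), applied to $V'$, now shows that
$V'=\mathbb H^{n-1}\oplus L'$, that $L'$ contains a vector $e'$ of norm $\lambda$,
and that $B\ne0$ on $\pi'$. This is (2).

Finally assume (a), and let $(V',\pi')$ be as above. We argue in the usual way, as in
\cite{FM}. By (C), $\pi_v$ and $\pi'_v$ have the same parameter, and both have a
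Bessel functional. Hence $(V_v,\pi_v)\simeq(V'_v,\pi'_v)$, by (E) at a non-split
place and because packets are singletons at a split place. By the Hasse principle and
Witt's theorem, there is an isometry $V\simeq V'$ which identifies the two tuples
$x_0$. Multiplicity one then gives $\pi=\pi'$, and (b) follows.
\end{proof}

\section{The refined conjecture for $(\rU(2n),\rU(1))$}\label{s:ref}

Let $\pi$ and $\varphi$ be as in Theorem~\ref{t:3}. If the right-hand side of
\eqref{e:main} is non-zero, then condition (a) holds, because
$\varphi'_v\mapsto\cP_R(\langle\pi_v(\cdot)\varphi'_v,\varphi_v\rangle_v)$ is a
Bessel functional. So by Theorem~\ref{t:2} both sides of \eqref{e:main} vanish when
$B=0$ on $\pi$.

Assume from now on that $B\ne0$ on $\pi$. By \eqref{e:pull} and (A),
$\sigma=\theta(\pi)$ is a cuspidal representation on which $W\neq0$. By (C) it has
the same local parameters as $\pi$. Hence it is tempered, belongs to the discrete
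series at infinity, and is unramified at the split finite places. Put
$c_v(g)=\langle\pi_v(g)\varphi_v,\varphi_v\rangle_v$, and choose $S$ so that
$\varphi_v$ is a spherical unit vector for $v\notin S$.

\subsection{Rallis inner product formula}
For a Schwartz function $\phi_v$ and $c\in\Cw(G_v)$, define a function on $H_v$ by
\[
(\cT_{\phi_v}c)(h)=\int_{G_v}c(g)\,\langle\omega(g,h)\phi_v,\phi_v\rangle\,dg .
\]
The convergence is shown in \S\ref{ss:proof}. Let $\phi=\otimes_v\phi_v$, with
$\phi_v$ the characteristic function of $\cL_v^n$ for $v\notin S$, and put
$\xi=\theta(\phi,\varphi)$. The Rallis inner product formula
\cite[Lemma~10.1]{Yam} reads
\begin{equation}\label{e:rallis}
\langle\sigma(h)\xi,\xi\rangle=\frac{L^S(\frac12,\pi)}{(\Delta^S)^2}
\prod_{v\in S}(\cT_{\phi_v}c_v)(h_v)\qquad\Bigl(h\in\prod_{v\in S}H_v\Bigr).
\end{equation}
One factor $1/\Delta^S$ comes from the unramified doubling integrals, and the other
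is $\vol G(\cO^S)$.

\subsection{The formula for Whittaker periods}
The integral $\int_{N_v}c\,\psi_N^{-1}$ converges absolutely on the Harish-Chandra
Schwartz space of $H_v$. It extends to a continuous linear form $\cP_N$ on $\Cw(H_v)$
\cite[\S2.14]{BP3}. As in Remark~\ref{r:reg}, this is the usual regularized Whittaker
integral. The following formula was conjectured by Lapid and Mao~\cite{LM1}.

\begin{theorem}[Lapid--Mao \cite{LM2}, Morimoto {\cite[\S1]{Mo1}}]\label{t:LM}
Let $E/F$ and $\psi$ be as in Theorem~\ref{t:3}. Let $\sigma$ be a tempered cuspidal
representation of $H(\mA)$ with $W\ne0$, which belongs to the discrete series at
infinity and is unramified at the split finite places. Let $k$ be the number of
cuspidal summands of its base change. If $\xi\in\sigma$ is decomposable and fixed by
$H(\cO^S)$, and $\langle\sigma(h)\xi,\xi\rangle=\prod_{v\in S}m_v(h_v)$ on
$\prod_{v\in S}H_v$, then
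\[
|W(\xi)|^2=\frac{\Delta^S}{2^k\,L^S(1,\sigma,\Ad)}\prod_{v\in S}\cP_N(m_v).
\]
\end{theorem}

The constant is $2^{-k}$, in place of $2^{1-k}$ in \cite{Mo1}, because our $[H]$ has
volume $2$ rather than $1$.

\subsection{Reduction to a local identity}
For $f\in C_c^\infty(G_v)$ and $c\in\Cw(G_v)$, put
\[
c^f(y)=\int_{G_v}\int_{G_v}f(g)\,\overline{f(g')}\,c(g'^{-1}yg)\,dg\,dg'.
\]
The map $c\mapsto c^f$ is continuous on $\Cw(G_v)$. It takes the matrix coefficient
of $\varphi_v$ to that of $\pi_v(f)\varphi_v$.

\begin{lemma}\label{l:local}
Let $v$ be any place, and let $\phi\in C_c^\infty(\Omega_v)$ match
$f\in C_c^\infty(G_v)$. Then $\cT_\phi$ maps $\Cw(G_v)$ continuously to $\Cw(H_v)$,
and
\begin{equation}\label{e:local}
\cP_N(\cT_\phi c)=\cP_R(c^f)\qquad\text{for all }c\in\Cw(G_v).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:3}, granting Lemma~\ref{l:local}]
Take $f$ and $\phi$ as in Proposition~\ref{p:pull}(2). Theorem~\ref{t:LM},
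\eqref{e:rallis} and \eqref{e:local} give
\[
|W(\theta(\phi,\varphi))|^2=\frac{L^S(\frac12,\pi)}{2^k\,\Delta^S\,L^S(1,\pi,\Ad)}
\prod_{v\in S}\alpha_v(\pi_v(f_v)\varphi_v).
\]
Insert \eqref{e:pull}, and let each $f_v$ run through an approximate identity. Since
$B$ and $\alpha_v$ are continuous, we obtain
\begin{equation}\label{e:Sform}
|B(\varphi)|^2=\frac{1}{2^k\,L^S(1,\chi_E)}\cdot
\frac{\Delta^S\,L^S(\frac12,\pi)}{L^S(1,\pi,\Ad)\,L^S(1,\chi_E)}
\prod_{v\in S}\alpha_v(\varphi_v).
\end{equation}
The right-hand side of \eqref{e:main} does not depend on the choice of the measures
$dr_v$. Take those of \S\ref{ss:X} for $v\in S$, and take $\vol R(\cO_v)=1$ for
$v\notin S$. Then $C_e=L^S(1,\chi_E)^{-1}$ by \eqref{e:vol}, and
$\alpha_v^\natural(\varphi_v)=1$ for $v\notin S$. So \eqref{e:Sform} is
\eqref{e:main}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:local}}\label{ss:proof}

\subsubsection{Continuity}
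Fix maximal split tori of $G_v$ and $H_v$, the latter consisting of diagonal
matrices. By the Cartan decomposition, $g\in G_v$ and $h\in H_v$ differ from elements
$a$ and $a'$ of these tori by left and right factors in fixed compact sets. Both
groups become $\GL_{2n}$ over an algebraic closure of $F_v$. Let
\[
s=(s_1\ge\dots\ge s_{2n}),\qquad t=(t_1\ge\dots\ge t_{2n})
\]
list the numbers $\log|z|_v$ for the eigenvalues $z$ of $a$ and of $a'$. Put
\[
|s|=\sum_i|s_i|,\qquad\delta(s)=\exp\sum_{i<j}(s_i-s_j).
\]
Thus $\delta$ is the modulus character of a minimal parabolic subgroup on the
positive chamber. We recall the standard bounds
\[
\delta(s)^{-1/2}\ll\Xi(g)\ll\delta(s)^{-1/2}(1+|s|)^{d_0}
\]
for some $d_0$. Moreover, the radial part of the Haar measure is $O(\delta(s)\,ds)$,
where $ds$ is a Haar measure on the subspace or lattice of $\mathbb R^{2n}$ in which
$s$ varies. The same holds for $H_v$.

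By \eqref{e:weil}, $\omega(a,a')$ is a unitary dilation of $4n^2$ suitable
$F_v$-coordinates on $V_v^n$. The logarithms of the absolute values of the ratios
are, up to sign, the numbers $s_i-t_j$ for $1\le i,j\le2n$. Indeed, the symplectic
space of the dual pair is the sum of $V_v^n$ and its dual, and its weights are
$\pm(s_i-t_j)$. If $p\ge0$ is bounded and integrable on $F_v$, then
\[
|z|_v^{1/2}\int_{F_v}p(zx)\,p(x)\,dx\le\|p\|_\infty\|p\|_1
\min\bigl(|z|_v,|z|_v^{-1}\bigr)^{1/2}.
\]
The translates of a Schwartz function by a compact subset of $G_v\times H_v$ are
dominated by a single product of such functions of the coordinates. Hence any two
Schwartz functions $\phi_1,\phi_2$ satisfy
\[
|\langle\omega(g,h)\phi_1,\phi_2\rangle|\ll\exp\Bigl(-\frac12\sum_{i,j}|s_i-t_j|\Bigr).
\]
For $i<j$ we have $|s_i-t_j|+|t_i-s_j|\ge(s_i-s_j)+(t_i-t_j)$. Adding these
inequalities and keeping the terms with $i=j$, we get
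\begin{equation}\label{e:kernel}
|\langle\omega(g,h)\phi_1,\phi_2\rangle|\ll
\delta(s)^{-1/2}\,\delta(t)^{-1/2}\,e^{-|s-t|/2}.
\end{equation}
Consequently, if $|c(g)|\le M\,\delta(s)^{-1/2}(1+|s|)^d$, then
\[
|\cT_\phi c(h)|\ll M\,\delta(t)^{-1/2}\int(1+|s|)^d\,e^{-|s-t|/2}\,ds
\ll M\,\delta(t)^{-1/2}(1+|t|)^d .
\]
Left and right derivatives in $h$ fall on the two copies of $\phi$, so they obey the
same bound. At a finite place, $\cT_\phi c$ is bi-invariant under the stabilizer of
$\phi$ in $H_v$. This proves that $\cT_\phi\colon\Cw(G_v)\to\Cw(H_v)$ is continuous.

\subsubsection{The identity}
Both sides of \eqref{e:local} are now continuous in $c$, so we may assume that
$c\in C_c^\infty(G_v)$. For $g$ in a compact set, \eqref{e:kernel} is
$O(\delta(t)^{-1/2}e^{-|t|/2})$. Thus $\cT_\phi c$ is a Harish-Chandra Schwartz
function, and Fubini's theorem gives $\cP_N(\cT_\phi c)=\int_{G_v}c(g)\,\kappa(g)\,dg$,
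where
\[
\kappa(g)=\int_{U_v}\int_{\Herm_n(F_v)}
\langle\omega(g,n(b)m(u))\phi,\phi\rangle\,\psi(-\tr bT)\,\psi_U(u)^{-1}\,db\,du
\]
converges absolutely. We apply \eqref{e:weil} and \eqref{e:fourier}, and then
\eqref{e:match} to each copy of $\phi$:
\begin{align*}
\kappa(g)
&=\int_{U_v}\int_{X_v}\phi(g^{-1}xu)\,\overline{\phi(x)}\,\psi_U(u)^{-1}\,dx\,du\\
&=\int_{G_v}\overline{f(g')}\int_{U_v}\phi\bigl((g'g)^{-1}x_0u\bigr)\,
\psi_U(u)^{-1}\,du\,dg'\\
&=\int_{G_v}\overline{f(g')}\int_{R_v}f(r^{-1}g'g)\,\chi(r)^{-1}\,dr\,dg'.
\end{align*}
The last step uses $x_0\rho(r)=rx_0$ and $R'_v\backslash R_v=U_v$. All three
integrands are compactly supported. Multiply by $c(g)$, integrate over $G_v$, and
replace $g$ by $g'^{-1}rg$. We find
\[
\cP_N(\cT_\phi c)=\int_{R_v}c^f(r)\,\chi(r)^{-1}\,dr=\cP_R(c^f).
\]
Lemma~\ref{l:local}, and with it Theorem~\ref{t:3}, is proved. \qed

\begin{thebibliography}{KMSW}

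\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the
group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys
\textbf{31} (1976).

\bibitem[BP1]{BP1} R. Beuzart-Plessis, \emph{La conjecture locale de Gross--Prasad
pour les repr\'esentations temp\'er\'ees des groupes unitaires}, M\'em. Soc. Math.
Fr. \textbf{149} (2016).

\bibitem[BP2]{BP2} R. Beuzart-Plessis, \emph{A local trace formula for the
Gan--Gross--Prasad conjecture for unitary groups: the archimedean case},
Ast\'erisque \textbf{418} (2020).

\bibitem[BP3]{BP3} R. Beuzart-Plessis, \emph{Plancherel formula for
$\GL_n(F)\backslash\GL_n(E)$ and applications to the Ichino--Ikeda and formal degree
conjectures for unitary groups}, Invent. Math. \textbf{225} (2021).

\bibitem[BPC]{BPC} R. Beuzart-Plessis and P.-H. Chaudouard, \emph{The global
Gan--Gross--Prasad conjecture for unitary groups. II. From Eisenstein series to
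Bessel periods}, arXiv:2302.12331.

\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Arthur's multiplicity formula for even
orthogonal groups and unitary groups}, arXiv:2103.07956.

\bibitem[Fu]{Fu} M. Furusawa, \emph{On the theta lift from $\mathrm{SO}_{2n+1}$ to
$\widetilde{\mathrm{Sp}}_n$}, J. Reine Angew. Math. \textbf{466} (1995).

\bibitem[FM]{FM} M. Furusawa and K. Morimoto, \emph{On the Gan--Gross--Prasad
conjecture and its refinement for $(\rU(2n),\rU(1))$}, arXiv, May 2022.

\bibitem[FM1]{FM1} M. Furusawa and K. Morimoto, \emph{On special Bessel periods and
the Gross--Prasad conjecture for $\mathrm{SO}(2n+1)\times\mathrm{SO}(2)$}, Math.
Ann. \textbf{368} (2017).

\bibitem[FM2]{FM2} M. Furusawa and K. Morimoto, \emph{Refined global Gross--Prasad
conjecture on special Bessel periods and B\"ocherer's conjecture}, J. Eur. Math.
Soc. \textbf{23} (2021).

\bibitem[GGP]{GGP} W.~T. Gan, B.~H. Gross and D. Prasad, \emph{Symplectic local root
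numbers, central critical $L$-values, and restriction problems in the representation
theory of classical groups}, Ast\'erisque \textbf{346} (2012).

\bibitem[GI]{GI} W.~T. Gan and A. Ichino, \emph{Formal degrees and local theta
correspondence}, Invent. Math. \textbf{195} (2014).

\bibitem[GT]{GT} W.~T. Gan and S. Takeda, \emph{A proof of the Howe duality
conjecture}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem[GW]{GW} W.~T. Gan and X. Wan, \emph{Relative character identities and theta
correspondence}, arXiv:1905.13502.

\bibitem[GJR]{GJR} D. Ginzburg, D. Jiang and S. Rallis, \emph{Models for certain
residual representations of unitary groups}, Contemp. Math. \textbf{488} (2009).

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from
automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[Ho]{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer.
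Math. Soc. \textbf{2} (1989).

\bibitem[Ich]{Ich} A. Ichino, \emph{A regularized Siegel--Weil formula for unitary
groups}, Math. Z. \textbf{247} (2004).

\bibitem[II]{II} A. Ichino and T. Ikeda, \emph{On the periods of automorphic forms
on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal.
\textbf{19} (2010).

\bibitem[IY]{IY} A. Ichino and S. Yamana, \emph{Periods of automorphic forms: the
case of $\rU_{n+1}\times\rU_n$}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem[JZ]{JZ} D. Jiang and L. Zhang, \emph{Arthur parameters and cuspidal
automorphic modules of classical groups}, Ann. of Math. \textbf{191} (2020).

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S.~W. Shin and P.-J. White,
\emph{Endoscopic classification of representations: inner forms of unitary groups},
arXiv:1409.3731.

\bibitem[Ku]{Ku} S.~S. Kudla, \emph{On the local theta-correspondence}, Invent.
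Math. \textbf{83} (1986).

\bibitem[KR]{KR} S.~S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil
formula: the first term identity}, Ann. of Math. \textbf{140} (1994).

\bibitem[KS]{KS} S.~S. Kudla and W.~J. Sweet, \emph{Degenerate principal series
representations for $\rU(n,n)$}, Israel J. Math. \textbf{98} (1997).

\bibitem[LM1]{LM1} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier
coefficients of cusp forms}, J. Number Theory \textbf{146} (2015).

\bibitem[LM2]{LM2} E. Lapid and Z. Mao, \emph{On Whittaker--Fourier coefficients of
automorphic forms on unitary groups: reduction to a local identity}, Contemp. Math.
\textbf{664} (2016).

\bibitem[LR]{LR} E. Lapid and S. Rallis, \emph{On the local factors of
representations of classical groups}, in: Automorphic representations, $L$-functions
and applications: progress and prospects, de Gruyter, 2005.

\bibitem[LZ]{LZ} S.~T. Lee and C.-B. Zhu, \emph{Degenerate principal series and
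local theta correspondence}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem[LW]{LW} Z. Li and S. Wang, \emph{Compatibility of theta lifts and tempered
condition}, arXiv:2209.10919.

\bibitem[Liu1]{Liu1} Y. Liu, \emph{Arithmetic theta lifting and $L$-derivatives for
unitary groups, I}, Algebra Number Theory \textbf{5} (2011), 849--921.

\bibitem[Liu2]{Liu2} Y. Liu, \emph{Refined global Gan--Gross--Prasad conjecture for
Bessel periods}, J. Reine Angew. Math. \textbf{717} (2016).

\bibitem[MR]{MR} Z. Mao and S. Rallis, \emph{Jacquet modules of the Weil
representations and families of relative trace identities}, Compos. Math.
\textbf{140} (2004).

\bibitem[Mi]{Mi} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales
de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem[Mok]{Mok} C.~P. Mok, \emph{Endoscopic classification of representations of
quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015).

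\bibitem[Mo1]{Mo1} K. Morimoto, \emph{On a certain local identity for Lapid--Mao's
conjecture and formal degree conjecture: even unitary group case}, J. Inst. Math.
Jussieu \textbf{21} (2022); arXiv:1902.04910.

\bibitem[Mo2]{Mo2} K. Morimoto, \emph{On Ichino--Ikeda type formula of Whittaker
periods for unitary groups}, arXiv:2403.19166.

\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compos. Math.
\textbf{51} (1984).

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{Plancherel decomposition of Howe duality and
Euler factorization of automorphic functionals}, arXiv:1610.06202.

\bibitem[Wh]{Wh} \emph{Whittaker coefficients of cuspidal representations of
symplectic and even orthogonal groups}, preprint, arXiv:2612.17567.

\bibitem[Xue]{Xue} H. Xue, \emph{Bessel models for real unitary groups: the tempered
case}, Duke Math. J. \textbf{172} (2023).

\bibitem[Yam]{Yam} S. Yamana, \emph{$L$-functions and theta correspondence for
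classical groups}, Invent. Math. \textbf{196} (2014), 651--732.

\end{thebibliography}
\end{document}
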